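\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\im}{im}
\title{Error-Correcting Pairs for Generic Linear Codes:\\
The Exact Radius and a Bound over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many errors an error-correcting pair can correct
for a typical linear code, when the pair may be defined over any
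extension field. For a generic $[n,k]$ code with $6\sqrt n\le k<n$,
in every characteristic, the answer is exactly
$\lfloor 2n/(k+2)\rfloor-1$. At fixed rate $R$ and large length
this equals $\lceil 2/R\rceil-2$, although the minimum distance
grows linearly. The upper bound rests on an inequality between the
dimension of a product of codes and tangent spaces to rank-one
matrices; the lower bound rests on explicit configurations.
Some restriction on $k$ is necessary, since the formula fails for
$5\le k=o(n^{1/3})$. In the stated range it also holds for almost
all codes over large finite fields. Finally, over every fixed finite
field, including $\F_2$, a random code has with high probability
no pair correcting $\lceil 32n/k\rceil^2$ errors.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Decoding with Error-Correcting Pairs}

The classical decoders for Reed--Solomon, BCH, Goppa, and algebraic
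geometry codes first locate the errors and then solve a linear system
for their values. Pellikaan~\cite{Pel92} and K\"otter~\cite{Kot}
isolated the structure that makes this possible.
For codes $A,B$ of length $n$, let $A*B$ be the span of the
coordinatewise products of their words, and let $d(\cdot)$ denote
minimum distance. Let $C$ be a linear code of length $n$ over a
field $F$. Two linear codes $A,B$ over an extension of $F$ form a
\emph{$t$-error-correcting pair} for $C$ if
\begin{equation}\label{eq:pair}
 A*B\perp C,\qquad \dim A>t,\qquad d(B^\perp)>t,
\end{equation}
and
\begin{equation}\label{eq:distance}
 d(A)+d(C)>n.
\end{equation}
Such a pair corrects any $t$ errors with $O(n^3)$ field
operations~\cite[Thm.~2.14]{Pel92}. If only \eqref{eq:pair} is
required, we speak of a \emph{$t$-error-locating pair}.
Both properties persist when $t$ is decreased.

Define the \emph{pair radius} $\tau(C)$ to be the largest $t\ge1$
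for which $C$ has a $t$-error-correcting pair over some extension
field, or zero if there is none. Allowing extensions is part of the
usual definition~\cite{MP12}, and the pairs of alternant and Goppa
codes make use of it.

\subsection{Previous Results and the Existence Problem}

Pairs are known for many structured families. Besides the codes
already mentioned, these include many cyclic codes~\cite{DK} and the
algebraic expander codes of Kopparty and Tamo~\cite{KT}.
The question of which codes have a pair was taken up by
Pellikaan~\cite{Pel96}, who showed that a maximum distance separable
(MDS) code of distance five has a $2$-error-correcting pair only if
it is a generalized Reed--Solomon code.
M\'arquez-Corbella and Pellikaan~\cite{MP16} extended this to distance
$2t+1$ and every $t$, and pointed out how little was known about
characterizing the codes that have a pair.
Related results cover certain near-MDS codes~\cite{HZL}.
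All these obstructions concern values of $t$ close to half the
Singleton bound.

For a code without special structure, one would like to know the
radius itself. Couvreur and Panaccione~\cite[Sec.~2.4]{CP} describe
the existence of a pair as a very restrictive condition that an
arbitrary code need not satisfy. The matter also arises in
cryptography. M\'arquez-Corbella and Pellikaan~\cite{MP12} proposed
all codes with a $t$-error-correcting pair as McEliece keys and
raised the problem of distinguishing them from arbitrary codes.
To our knowledge, it had not been proved that a typical code of
constant rate lies outside this class even when $t$ is a small
constant fraction of $n$.

Linear algebra supplies a small locating pair. If $C$ has dimension
$k$ and $t(k+1)<n$, take an MDS code $B$ of dimension $t$ and put
$A=(B*C)^\perp$. Two difficulties arise in bounding what a better
choice can do. First, the extension degree is unbounded, so one cannot
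take a union bound over pairs. Second, the condition $A*B\perp C$
imposes $k\dim(A*B)$ equations, and $\dim(A*B)$ can be as small as
$2t$ rather than $t(t+1)$. Pairs with a small product are special,
but they also impose fewer conditions. For small $k$ they really do
give a larger radius; see Section~\ref{sec:small}.

\subsection{Related Work}

The square of a random code typically has the largest possible
dimension~\cite{CCMZ}, and products of two independent random codes
are treated in~\cite[Appendix~A]{MP12}. In our problem both $A$ and
$B$ may depend on $C$, so those results do not apply.

Several of our tools come from elsewhere. Proving solvability of a
generic system by finding one point with surjective differential is
the method used for interference alignment by Bresler, Cartwright,
and Tse~\cite{BCT}. Specializing tangent spaces and splitting one
tensor factor are familiar from secant varieties of Segre
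varieties~\cite{AOP}. Lemma~\ref{lem:tangent} below is a relative of
Freiman's lemma, whose function-field version was proved by Bachoc,
Couvreur, and Z\'emor~\cite{BCZ}. We also use minimal-span generator
matrices~\cite{KS} and the polynomial argument of R\'onyai, Babai,
and Ganapathy~\cite{RBG}.

\subsection{Our Results}

Call an $[n,k]$ code \emph{generic} if it has a generator matrix
whose $kn$ entries are algebraically independent over the prime field.
Table~\ref{tab:radius} places our bounds beside two known families.

\begin{table}[ht]
\centering
\small
\caption{The pair radius of $[n,k]$ codes. For the first two rows,
see \cite[Examples~1 and~6]{MP12}.}
\label{tab:radius}
\begin{tabular}{p{0.52\linewidth}p{0.38\linewidth}}
\toprule
Code & Pair radius\\
\midrule
Generalized Reed--Solomon & $\lfloor(n-k)/2\rfloor$\\[3pt]
$(A*B)^\perp$, with $A,B$ MDS of dimensions $t+1,t$ & at least $t$\\[3pt]
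Generic, $6\sqrt n\le k<n$ (this paper) & $\lfloor2n/(k+2)\rfloor-1$\\[3pt]
Random over any fixed $\F_q$ (this paper) &
less than $\lceil32n/k\rceil^2$, with high probability\\
\bottomrule
\end{tabular}
\end{table}

\begin{enumerate}
\item \emph{The exact radius.}
In every characteristic, a generic $[n,k]$ code $C$ satisfies
\begin{equation}\label{eq:main}
 \tau(C)=\left\lfloor\frac{2n}{k+2}\right\rfloor-1
 \qquad(6\sqrt n\le k<n).
\end{equation}
For example, a long generic code of rate $1/2$ has a pair for two
errors but none for three. The upper bound already holds for
locating pairs, and the lower bound is attained with $A$ and $B$ MDS.

\item \emph{Strict improvement in small dimension.}
Formula~\eqref{eq:main} fails for $5\le k=o(n^{1/3})$.
We do not determine the radius between that range and $6\sqrt n$.

\item \emph{Random codes over finite fields.}
For fixed $n,k$ in the range of \eqref{eq:main}, the formula holds
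with probability $1-O(1/q)$ for a random code over $\F_q$.
For every fixed $q$, a random code of constant rate has bounded
pair radius with probability exponentially close to one.
In particular, for large $t$ the keys of~\cite{MP12} form a
negligible fraction of all codes of their rate.
\end{enumerate}

For the upper bound, we view a pair as a list of rank-one matrices
and count the parameters needed to specify that list. Once the span
of the matrices is known, each one can move only within a tangent
space. An ordering argument bounds the dimensions of these tangent
spaces by the dimension of the span. The slack in that inequality
then pays for describing the span itself, which is what makes the
final count exact.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} sets up the tensor notation and three
auxiliary lemmas. Section~\ref{sec:exist} constructs pairs for
generic codes, and Section~\ref{sec:upper} proves the matching upper
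bound. Section~\ref{sec:small} treats small dimensions,
Section~\ref{sec:finite} treats finite fields, and
Section~\ref{sec:conclusion} lists the questions left open.

\section{Preliminaries}\label{sec:prelim}

This section rewrites orthogonality as a tensor equation, introduces
the coordinates used in both directions of the proof, and records
two bounds on transcendence degree.

\subsection{Notation and Tensor Configurations}

Write $[a]=\{1,\ldots,a\}$. We work in an algebraically closed field
$\Omega$ containing all codes under discussion, enlarging it when
necessary. Its prime field is $F_0$, and transcendence degrees are
over $F_0$ unless another base is shown. A subspace of $\Omega^N$ is
\emph{defined over} a subfield $L$ if it has a basis in $L^N$.
All maximal minors of a generic generator matrix are nonzero, so a
generic code and its dual are MDS.

Throughout, $a\ge2$, $b=a-1$, and $M=\Omega^a\otimes\Omega^b$.
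For $u\in\Omega^a$ and $z\in\Omega^b$, put
\[
 T(u,z)=u\otimes\Omega^b+\Omega^a\otimes z.
\]
If $u,z\ne0$, this is the tangent space at $u\otimes z$ to the cone
of rank-one matrices. Its dimension is $a+b-1=2b$.

A \emph{configuration of type $(n,k)$} is a list of $n$ points
$(G_p,A_p,B_p)\in\Omega^k\times\Omega^a\times\Omega^b$.
Write $P_p=A_p\otimes B_p$ and $T_p=T(A_p,B_p)$. The configuration is
\emph{orthogonal} if
\begin{equation}\label{eq:orth}
 \sum_pG_p\otimes P_p=0,
\end{equation}
\emph{spanning} if the $P_p$ span $M$, and \emph{regular} if
$\sum_pG_p\otimes T_p=\Omega^k\otimes M$.
When $G_p,A_p,B_p$ are the columns of generator matrices of $C,A,B$,
equation~\eqref{eq:orth} says exactly that $A*B\perp C$.

\subsection{The Standard Frame}

Let $e_1,\ldots,e_a$ and $f_1,\ldots,f_b$ be the standard bases of
$\Omega^a$ and $\Omega^b$, and put $f_a=-(f_1+\cdots+f_b)$.
Any $b$ of the $f_j$ form a basis. Hence the tensors
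$x_{ij}=e_i\otimes f_j$ with $i\ne j$ form a basis of $M$, and
\begin{equation}\label{eq:coordinates}
 \Bigl(\sum_{i=1}^au_ie_i\Bigr)\otimes\Bigl(\sum_{j=1}^az_jf_j\Bigr)
 =\sum_{i\ne j}u_i(z_j-z_i)\,x_{ij}.
\end{equation}
For an edge $\eta=\{i,j\}$ of the complete graph on $[a]$, put
$X_\eta=\Span\{x_{ij},x_{ji}\}$. Then
\begin{equation}\label{eq:frame}
 M=\bigoplus_\eta X_\eta,\qquad
 T(e_i,f_i)=\bigoplus_{\eta\ni i}X_\eta,\qquad
 e_i\otimes f_i=-\sum_{j\ne i}x_{ij}.
\end{equation}
In particular, for subspaces $U_1,\ldots,U_a\subseteq\Omega^k$,
\begin{equation}\label{eq:clusters}
 \sum_{i=1}^aU_i\otimes T(e_i,f_i)
 =\bigoplus_{i<j}(U_i+U_j)\otimes X_{\{i,j\}}.
\end{equation}
Fix distinct elements $\theta_1,\ldots,\theta_a\in\Omega$, and put
$u^*=\sum_ie_i$ and $z^*=\sum_j\theta_jf_j$.

\begin{lemma}\label{lem:forest}
If $\mathcal E$ is a forest on $[a]$, the coordinate projection of
$T(u^*,z^*)$ to $\bigoplus_{\eta\in\mathcal E}X_\eta$ is surjective.
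\end{lemma}

\begin{proof}
By \eqref{eq:coordinates}, the $x_{ij}$-coordinate of
$u\otimes z^*+u^*\otimes z$ is $u_i(\theta_j-\theta_i)+z_j-z_i$.
Root each tree and choose the pairs $(u_i,z_i)$ from the roots outward.
If $j$ is a child of $i$, choose $z_j$ to obtain the desired
$x_{ij}$-coordinate, and then choose $u_j$ to obtain the desired
$x_{ji}$-coordinate.
\end{proof}

\subsection{Bounds on Transcendence Degree}

For a tensor $P$, let $L(P)$ be the field generated over $L$ by its
coordinates.

\begin{lemma}\label{lem:derivation}
Let $W\subseteq M$ be defined over $L$, and let
$P=u\otimes z\in W$ be nonzero. Then
\[
 \trdeg(L(P)/L)\le\dim\bigl(W\cap T(u,z)\bigr)\le2b.
\]
\end{lemma}

\begin{proof}
In every characteristic, the $L$-derivations of the finitely generated
extension $L(P)$ form an $L(P)$-space of dimension at least
$\trdeg(L(P)/L)$ \cite[Ch.~VIII, Sec.~5]{Lang}.
The linear map $\partial\mapsto\partial P$ on this space is injective.
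Since $W$ is cut out by linear equations over $L$, we have
$\partial P\in W$. After rescaling, $u$ and $z$ have coordinates in
$L(P)$, so $\partial P=\partial u\otimes z+u\otimes\partial z\in T(u,z)$.
Vectors independent over $L(P)$ remain independent over $\Omega$.
\end{proof}

The next lemma is the minimal-span form of a generator
matrix~\cite{KS}. We include its short proof.

\begin{lemma}\label{lem:span}
Let $X\subseteq\Omega^N$ be a subspace. For $0\le l\le N$, let
$X_{\le l}$ and $X_{>l}$ consist of its vectors supported on the first
$l$ and the last $N-l$ positions, and put
\[
 \lambda_l=\dim X-\dim X_{\le l}-\dim X_{>l}.
\]
Then $\lambda_l\le\lambda_{l-1}+1$, and $X$ is defined over a field of
transcendence degree at most $\sum_l\lambda_l$.
\end{lemma}

\begin{proof}
Call the first and last nonzero positions of a vector its start and
end, and their difference its length. Take a basis of minimum total
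length. Two basis vectors cannot share a start or an end, since one
could then be used to shorten the other. Thus $X_{\le l}$ and $X_{>l}$
are spanned by the basis vectors they contain, and $\lambda_l$ counts
the basis vectors with start at most $l$ and end greater than $l$.
The inequality follows because the starts are distinct.
Scale each basis vector so that its first nonzero entry is $1$.
The number of other entries that can be nonzero is the total length,
which is $\sum_l\lambda_l$.
\end{proof}

\section{Existence of Pairs for Generic Codes}\label{sec:exist}

This section reduces existence to finding one suitable configuration.
We give one explicitly for even $k$ and then add a block that handles
odd $k$.

\subsection{A Sufficient Condition}

\begin{proposition}\label{prop:one-point}
Suppose there is an orthogonal, spanning, regular configuration of
type $(n,k)$. Then for every generic $[n,k]$ code $C$ there are MDS
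codes $A,B$ of dimensions $a,b$ with $A*B\perp C$.
\end{proposition}

\begin{proof}
The spanning lists $(A_p,B_p)_{p\le n}$ form a nonempty open subset
$\mathcal U$ of an affine space. Over $\mathcal U$,
equation~\eqref{eq:orth} is a linear system of constant rank $kab$ in
the matrix $G=(G_p)$. Its solutions therefore form a vector bundle
$\mathcal I\to\mathcal U$, which is smooth and irreducible.
The tangent space to $\mathcal I$ is given by
\[
 \sum_p\dot G_p\otimes P_p+
 \sum_pG_p\otimes(\dot A_p\otimes B_p+A_p\otimes\dot B_p)=0.
\]
At a regular configuration this equation can be solved for
$(\dot A,\dot B)$ whatever $\dot G$ is. Hence the projection of
$\mathcal I$ to the space of matrices $G$ has surjective differential
at that point, and it is dominant.

The points of $\mathcal I$ at which $(A_p)$ and $(B_p)$ have all
maximal minors nonzero form a dense open subset. Its image is dense,
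constructible, and defined over $F_0$, so it contains every matrix with
algebraically independent entries.
\end{proof}

\subsection{Even Dimension}

\begin{lemma}\label{lem:even}
For $h\ge a$, there is an orthogonal, spanning, regular configuration
of type $(a(h+1),2h)$.
\end{lemma}

\begin{proof}
Identify $\Omega^{2h}$ with $\Omega^h\otimes\Omega^2$.
Let $w_1,\ldots,w_h$ be a basis of $\Omega^h$, and put $y_0=(0,1)$ and
$y_j=(1,\theta_j)$ for $j\in[a]$. Index the points by $(j,i)$ with
$j\in[a]$ and $0\le i\le h$. For $\varepsilon\in\Omega$, define
\[
 G_{j,i}=w_i\otimes y_j\quad(i\ge1),\qquad
 G_{j,0}=\varepsilon\,w_j\otimes y_0-\sum_{i=1}^hG_{j,i}.
\]
Set $A_{j,i}=e_j$ and $B_{j,i}=f_j$, with the exceptions
\[
 A_{j,i}=e_j+\frac{\varepsilon e_i}{\theta_j-\theta_i}
 \quad(i\in[a]\setminus\{j\}),\qquad
 B_{j,j}=f_j+\varepsilon\sum_{l\ne j}\frac{f_l}{\theta_j-\theta_l}.
\]
At each point at most one of the three vectors depends on
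$\varepsilon$. The terms of \eqref{eq:orth} without $\varepsilon$
cancel for each $j$. The coefficient of $\varepsilon$ is
\[
 \sum_i(w_i\otimes y_0)\otimes e_i\otimes f_i+
 \sum_{i\ne j}\Bigl(w_i\otimes\frac{y_i-y_j}{\theta_i-\theta_j}\Bigr)
 \otimes x_{ij}.
\]
The fraction equals $y_0$, so this vanishes by \eqref{eq:frame}.
Thus the configuration is orthogonal for every $\varepsilon$.

For $\varepsilon\ne0$ and distinct $i,j\in[a]$, the difference
$P_{j,i}-P_{j,0}$ is a nonzero multiple of $x_{ij}$, so the
configuration is spanning. For $\varepsilon=0$, apply
\eqref{eq:clusters} with $U_j=\Omega^h\otimes y_j$.
Any two of these spaces sum to $\Omega^{2h}$, so the configuration is
regular. Regularity means that a matrix with entries polynomial in
$\varepsilon$ has full rank. It therefore holds for all but finitely
many $\varepsilon$.
\end{proof}

\subsection{Odd Dimension}

The additional block need not be orthogonal or spanning, by the
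following observation.

\begin{lemma}\label{lem:glue}
Suppose there are an orthogonal, spanning, regular configuration of
type $(n_1,k_1)$ and a regular configuration of type $(n_2,k_2)$.
Then there is an orthogonal, spanning, regular configuration of type
$(n_1+n_2,k_1+k_2)$. The case $k_2=0$ is allowed.
\end{lemma}

\begin{proof}
Concatenate the two lists. Replace $G_p$ by $(0,G_p)$ in the second,
and by $(G_p,G'_p)$ in the first. Since the first list is spanning,
the vectors $G'_p\in\Omega^{k_2}$ can be chosen so that
\eqref{eq:orth} holds. The spaces $G_p\otimes T_p$ of the second list
span $(0\oplus\Omega^{k_2})\otimes M$, and those of the first list span
the quotient by this subspace.
\end{proof}

\begin{lemma}\label{lem:odd}
Put $c=\lceil a/2\rceil$ and $h=a+c$. There is a regular configuration
of type $(ah+c,2h+1)$.
\end{lemma}

\begin{proof}
We use $h$ points at each position of the standard frame. By
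\eqref{eq:clusters}, they will leave one copy of $X_\eta$ uncovered for
each edge $\eta$. The remaining $c$ points will cover these copies, one
forest at a time.

Put $g(i)=\lceil i/2\rceil$, so that $[a]$ is divided into $c$ groups
of size at most two. Give $\eta=\{i,j\}$ the color
\[
 \kappa(\eta)=
 \begin{cases}
 \min\{g(i),g(j)\},&i\equiv j\pmod2,\\
 \max\{g(i),g(j)\},&\text{otherwise}.
 \end{cases}
\]
Every edge of color $s$ meets group $s$, and each vertex outside that
group lies on at most one such edge. Hence each color class is a forest.
If $g(i)\ne g(j)$, let $\kappa'(\eta)$ be the one of these two numbers
different from $\kappa(\eta)$.

Take a sufficiently large family of vectors in $\Omega^{2h+1}$, any
$2h+1$ of which are independent. Select distinct members $\gamma_s,z_s$
for $s\in[c]$ and $w_\eta$ for each edge joining different groups.
For $i\in[a]$, form a list $\mathcal L_i$ from the vectors
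\begin{itemize}
\item $z_s+\theta_i\gamma_s$ for each $s\ne g(i)$;
\item $w_\eta$ for each $\eta=\{i,j\}$ with $g(i)<g(j)$;
\item $w_\eta+\gamma_{\kappa'(\eta)}$ for each $\eta=\{i,j\}$ with
$g(i)>g(j)$.
\end{itemize}
There are at most $c+a-2$ of these. Pad the list to length $h$ with
members of the family used nowhere else, and let $U_i$ be its span.

Fix $\eta=\{i,j\}$. For $s\notin\{g(i),g(j)\}$, the two listed vectors
involving $z_s$ differ by a nonzero multiple of $\gamma_s$.
If $g(i)\ne g(j)$, the two listed vectors involving $w_\eta$ differ by
$\pm\gamma_{\kappa'(\eta)}$. Thus
\begin{equation}\label{eq:other-colors}
 \gamma_s\in U_i+U_j\qquad(s\ne\kappa(\eta)).
\end{equation}
Replace one vector of each such pair by the corresponding $\gamma_s$.
The list formed by $\mathcal L_i$, $\mathcal L_j$, and
$\gamma_{\kappa(\eta)}$ then consists of all the $\gamma_s$ and of
vectors congruent modulo their span to distinct other members of the
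family. It has $2h+1$ entries, so it is a basis:
\begin{equation}\label{eq:own-color}
 \Omega^{2h+1}=U_i\oplus U_j\oplus\Omega\gamma_{\kappa(\eta)}.
\end{equation}

Take the points $(G,e_i,f_i)$ for $G\in\mathcal L_i$, $i\in[a]$, and
the points $(\gamma_s,u^*,z^*)$ for $s\in[c]$.
By \eqref{eq:clusters} and \eqref{eq:own-color}, the quotient of
$\Omega^{2h+1}\otimes M$ by the contribution of the first $ah$ points
is $\bigoplus_\eta\gamma_{\kappa(\eta)}\otimes X_\eta$.
By \eqref{eq:other-colors}, the space $\gamma_s\otimes T(u^*,z^*)$ maps
to this quotient through the projection onto the edges of color $s$.
Lemma~\ref{lem:forest} shows that it covers all those summands.
\end{proof}

\subsection{Attaining the Bound}

\begin{theorem}\label{thm:exist}
Let $t\ge1$, $k\ge6(t+1)$, and $(k+2)(t+1)\le2n$. Every generic
$[n,k]$ code has a $t$-error-correcting pair consisting of MDS codes.
\end{theorem}

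\begin{proof}
Put $a=t+1$. For even $k$, Lemma~\ref{lem:even} gives an orthogonal,
spanning, regular configuration with $a(k+2)/2$ points.
For odd $k$, let $c,h$ be as in Lemma~\ref{lem:odd} and put
$k_1=k-2h-1$. This number is even, and $k_1\ge6a-(3a+2)\ge2a$.
Lemmas~\ref{lem:even}--\ref{lem:odd} give such a configuration with
\[
 a\Bigl(\frac{k_1}2+1\Bigr)+ah+c
 =\frac{a(k+1)}2+\Bigl\lceil\frac a2\Bigr\rceil
 =\Bigl\lceil\frac{a(k+2)}2\Bigr\rceil
\]
points. In either case, Lemma~\ref{lem:glue} with $k_2=0$ increases the
number of points to $n$.

Proposition~\ref{prop:one-point} now supplies MDS codes $A,B$ of
dimensions $t+1,t$ satisfying \eqref{eq:pair}.
Since $2n\ge a(k+2)\ge2k+2a$, we also have
$d(A)+d(C)=2n-a-k+2>n$.
\end{proof}

\section{The Matching Upper Bound}\label{sec:upper}

This section proves the converse of Theorem~\ref{thm:exist} without
using \eqref{eq:distance}. We first pass to a subcode of $A$ whose
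columns are evenly spread. We then compare the number of equations
imposed on $C$ with the number of parameters in the pair.

\begin{theorem}\label{thm:upper}
Let $t\ge1$ and $k\ge10(t+1)$. If a generic $[n,k]$ code has a
$t$-error-locating pair, then $(k+2)(t+1)\le2n$.
\end{theorem}

\subsection{Reduction and Normalization}

Let $(A,B)$ be such a pair for $C$, and replace $A$ by a subcode of
dimension $t+1$. Among its nonzero subcodes, choose $A'$ to minimize
the ratio of support size to dimension. Write $m$ for its support size.
Then $m/\dim A'\le n/(t+1)$, so it suffices to prove
\begin{equation}\label{eq:goal}
 k+2\le\frac{2m}{\dim A'}.
\end{equation}
If $\dim A'=1$, then $A'*B$ contains a nonzero word of $C^\perp$ of
weight at most $m$. Hence $m\ge k+1$, and \eqref{eq:goal} follows.
From now on, $a=\dim A'\ge2$ and $b=a-1\le t$.

Index the support of $A'$ by $[m]$, and let $A_p\in\Omega^a$ be the
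columns of a generator matrix of $A'$. If the columns indexed by
$S\subseteq[m]$ have rank $\rho<a$, the subcode vanishing on $S$ has
dimension $a-\rho$ and support size at most $m-|S|$. The choice of $A'$
gives $(m-|S|)/(a-\rho)\ge m/a$. Therefore
\begin{equation}\label{eq:spread}
 \rank(A_p:p\in S)\ge\frac am|S|\qquad(S\subseteq[m]).
\end{equation}
Any $t$ columns of a generator matrix of $B$ are independent.
A sufficiently general linear map to $\Omega^b$ sends these columns to
vectors $B_p$, any $b$ of which are independent. This amounts to
passing to a subcode of $B$. With $G_p$ the columns of the generic
generator matrix of $C$, we obtain an orthogonal configuration of
type $(m,k)$. Define
\[
 W=\Span\{P_p:p\in[m]\},\qquad D=\dim W,\qquad
 W_p=W\cap T_p,\qquad v_p=\dim W_p.
\]
Since $0\ne P_p\in W_p$, every $v_p$ is positive.

Choose a basis of $\Omega^a$ greedily from the $A_p$, in decreasing
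order of $v_p$, and renumber so that it is $A_1,\ldots,A_a$.
For each integer $y\ge1$, inequality~\eqref{eq:spread} shows that it
contains at least a fraction $a/m$ of the indices with $v_p\ge y$.
Summing over $y$ gives
\begin{equation}\label{eq:greedy}
 \sum_{p>a}v_p\le\Bigl(\frac ma-1\Bigr)\sigma,
 \qquad\text{where }\sigma=\sum_{i=1}^av_i>0.
\end{equation}

The vectors $B_1,\ldots,B_a$ satisfy a relation
$\sum_i\mu_iB_i=0$ with all $\mu_i\ne0$. Replacing $(A_i,B_i)$ by
$(\mu_i^{-1}A_i,\mu_iB_i)$ leaves $P_i$ and $T_i$ unchanged.
After changing coordinates in $\Omega^a$ and $\Omega^b$, we may
therefore assume
\begin{equation}\label{eq:normalized}
 A_i=e_i,\qquad B_i=f_i\qquad(i\in[a]).
\end{equation}
These operations preserve $G$, $D$, the $v_p$, and \eqref{eq:orth}.

\subsection{Tangent Spaces and the Dimension of the Product}

Fix $i\in[a]$. For $S\subseteq[a]\setminus\{i\}$, write $\bar S$ for its
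complement in $[a]\setminus\{i\}$, and let $\pi_{i,S}$ be the coordinate
projection of $M$ onto $\bigoplus_{j\in S}X_{\{i,j\}}$.
By \eqref{eq:frame}, $\pi_{i,S}+\pi_{i,\bar S}$ is the identity on $W_i$.
Define
\begin{equation}\label{eq:lambda}
 \begin{aligned}
 \lambda_i(S)&=\dim\pi_{i,S}W_i+\dim\pi_{i,\bar S}W_i-v_i\\
 &=v_i-\dim(W_i\cap\im\pi_{i,S})-\dim(W_i\cap\im\pi_{i,\bar S}).
 \end{aligned}
\end{equation}
This is a nonnegative integer, and it vanishes exactly when
$\pi_{i,S}W_i\subseteq W_i$. For a uniformly random linear order
$\prec$ on $[a]$, let $\bar\lambda_i$ be the expectation of
$\lambda_i(\{j:j\prec i\})$. Put
\[
 U=W_1+\cdots+W_a\subseteq W,\qquad \delta=2D-\sigma.
\]

\begin{lemma}\label{lem:tangent}
We have
\begin{equation}\label{eq:slack}
 \delta\ge2(D-\dim U)+\sum_{i=1}^a\bar\lambda_i\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Fix an order and add the spaces $W_i$ one at a time.
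If $i'\prec i$, then $W_{i'}$ is supported on edges containing $i'$, so
it is annihilated by $\pi_{i,\{j:j\succ i\}}$. Thus
\[
 \dim U\ge\sum_{i=1}^a\dim\pi_{i,\{j:j\succ i\}}W_i.
\]
Adding the same inequality for the reversed order gives
$2\dim U\ge\sigma+\sum_i\lambda_i(\{j:j\prec i\})$.
Taking expectations proves the claim.
\end{proof}

\subsection{The Cost of Specifying the Product}

We next show that the slack $\delta$ controls the number of parameters
in $W$.

\begin{lemma}\label{lem:cost}
The space $W$ is defined over a field of transcendence degree at most
$5a\delta$.
\end{lemma}

\begin{proof}
We first prove that each $W_i$, $i\in[a]$, is defined over a field of
transcendence degree at most $5a\bar\lambda_i$.

\smallskip\noindent
\emph{Case 1: $\bar\lambda_i=0$.}
Every set $S$ occurs with positive probability, so $W_i$ is the direct
sum of its intersections with the spaces $X_{\{i,j\}}$.
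It contains $P_i=-\sum_{j\ne i}x_{ij}$ and hence every $x_{ij}$.
Each intersection is therefore $\Omega x_{ij}$ or $X_{\{i,j\}}$,
and $W_i$ is defined over $F_0$.

\smallskip\noindent
\emph{Case 2: $\bar\lambda_i>0$.}
The sets $S$ with $\lambda_i(S)=0$ are closed under complements and
intersections. If they separated every two indices, they would include
all subsets. Hence there are distinct $j,j'\ne i$ such that
$\lambda_i(S)\ge1$ whenever $S$ contains exactly one of them.
A random order places $i$ between $j$ and $j'$ with probability $1/3$,
so $\bar\lambda_i\ge1/3$.

A random order on $[a]$ is obtained by ordering the other $b$ indices
at random and inserting $i$ in one of $a$ places. Some order on those
indices therefore has initial segments $S_0,\ldots,S_b$ satisfying
\[
 \sum_{l=0}^b\lambda_i(S_l)\le a\bar\lambda_i.
\]
List the $2b$ coordinates of $T_i$ in this order, two for each edge,
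and apply Lemma~\ref{lem:span} to $W_i$.
By \eqref{eq:lambda}, the quantity in that lemma equals
$\lambda_i(S_l)$ at position $2l$, and it is at most $\lambda_i(S_l)+1$
at position $2l+1$. Its sum over all positions is at most
$2a\bar\lambda_i+b\le5a\bar\lambda_i$, as required.

\smallskip
The space $W$ is spanned by $U$ and $D-\dim U$ of the tensors $P_p$.
Each such tensor adds at most $2b$ to the transcendence degree, by
Lemma~\ref{lem:derivation} applied to the whole space $M$.
The total is at most
\[
 5a\sum_{i=1}^a\bar\lambda_i+2b(D-\dim U)\le5a\delta
\]
by \eqref{eq:slack}.
\end{proof}

\subsection{Completion of the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L$ be the field supplied by Lemma~\ref{lem:cost}, and put
$L'=L(P_1,\ldots,P_m)$. By \eqref{eq:normalized}, the first $a$ tensors
have coordinates in $F_0$. Lemma~\ref{lem:derivation} and
\eqref{eq:greedy} give
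\begin{equation}\label{eq:parameters}
 \trdeg L'\le5a\delta+\sum_{p>a}v_p
 \le5a\delta+\Bigl(\frac ma-1\Bigr)\sigma.
\end{equation}

Choose $I\subseteq[m]$ such that $(P_p)_{p\in I}$ is a basis of $W$.
Every other $P_p$ is an $L'$-linear combination of this basis.
Equation~\eqref{eq:orth} then expresses each $G_p$ with $p\in I$ as an
$L'$-linear combination of the $G_p$ with $p\notin I$.
The $km$ entries of $G_1,\ldots,G_m$ are algebraically independent, so
$km\le\trdeg L'+k(m-D)$. With \eqref{eq:parameters}, this yields
\[
 \frac k2(\sigma+\delta)=kD\le5a\delta+\Bigl(\frac ma-1\Bigr)\sigma.
\]
Now $k/2\ge5a$ and $\delta\ge0$, so the terms in $\delta$ can be
dropped. Dividing by $\sigma>0$ gives \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:main}
In every characteristic, a generic $[n,k]$ code $C$ with
$6\sqrt n\le k<n$ satisfies
\[
 \tau(C)=\left\lfloor\frac{2n}{k+2}\right\rfloor-1.
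\]
\end{theorem}

\begin{proof}
Put $r=\lfloor2n/(k+2)\rfloor\ge1$. The hypotheses give $k>36$ and
$r\le2n/k\le k/18$, so $10(r+1)\le k$.
Since $(k+2)(r+1)>2n$, Theorem~\ref{thm:upper} excludes an
$r$-error-locating pair, and $\tau(C)\le r-1$.
If $r\ge2$, Theorem~\ref{thm:exist} applies with $t=r-1$.
\end{proof}

\section{Strict Improvement in Small Dimension}\label{sec:small}

This section shows that Theorem~\ref{thm:main} does not extend to all
$k$. The construction uses consecutive powers of $C$. The same device
underlies power decoding~\cite{CP} and the alignment scheme of Cadambe
and Jafar~\cite{CJ}.

\begin{proposition}\label{prop:powers}
For every generic $[n,k]$ code $C$ with $k\ge1$ and every $j\ge0$,
\begin{equation}\label{eq:powers}
 \tau(C)\ge\frac{(j+1)n}{k+2j+1}-\binom{k+j-1}{j}-1.
\end{equation}
\end{proposition}

\begin{proof}
Put $N_j=\binom{k+j-1}{j}$ and $r=\lfloor n/(N_j+N_{j+1})\rfloor$.
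Since $N_j/(N_j+N_{j+1})=(j+1)/(k+2j+1)$, it suffices to prove
$\tau(C)\ge rN_j-1$. We may assume $r\ge1$.

Choose $y_1,\ldots,y_n\in\Omega^r$ with entries algebraically
independent over $F_0(G)$. For $i\in\{j,j+1\}$, let $C_i$ be the code
obtained by evaluating all forms of bidegree $(1,i)$ at the points
$(y_p,G_p)$. In the monomial basis, every maximal minor of the
evaluation matrix is a signed sum of distinct monomials in the
coordinates of these points. It is therefore nonzero, and $C_i$ is MDS
of dimension $rN_i$.

Take $A=C_j$ and $B=C_{j+1}^\perp$. Then $A*C\subseteq C_{j+1}$, so
$A*B\perp C$. Moreover, $\dim A=rN_j$ and
$d(B^\perp)=n-rN_{j+1}+1>rN_j$.
Finally, $k\le rN_{j+1}$ gives $d(A)+d(C)=2n-rN_j-k+2>n$.
\end{proof}

For $j=2$, the leading term in \eqref{eq:powers} is $3n/(k+5)$, and
\[
 \frac3{k+5}-\frac2{k+2}=\frac{k-4}{(k+2)(k+5)}.
\]
Thus the radius exceeds the value in \eqref{eq:main} for large $n$
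whenever $5\le k=o(n^{1/3})$. Taking $j=k$ gives $\tau(C)\ge n/3-4^k$,
so sufficiently small logarithmic dimensions even permit a constant
fraction of errors.

\section{Random Codes over Finite Fields}\label{sec:finite}

This section transfers the exact formula to large finite fields and
proves a separate bound valid for every field size.
Let $G$ be a uniformly random $k\times n$ matrix over $\F_q$, and let
$C$ be its row space.

\begin{corollary}\label{cor:large}
Let $6\sqrt n\le k<n$. There is a constant $c(n)$ such that, for every
prime power $q$, with probability at least $1-c(n)/q$ the code $C$ has
dimension $k$ and pair radius $\lfloor2n/(k+2)\rfloor-1$.
\end{corollary}

\begin{proof}
The existence of a $t$-error-correcting pair is a first-order condition
on the entries of $G$. Algebraically closed fields admit quantifier
elimination, uniformly in the characteristic
\cite[Thm.~3.2.2]{Marker}. The asserted property is therefore equivalent
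to a Boolean combination of equations $\phi_1(G)=0,\ldots,\phi_N(G)=0$
with integer coefficients, depending only on $n$ and $k$.
Suppose that every $\phi_i$ which is nonzero as a polynomial over $\F_q$
is nonzero at $G$. Then $G$ satisfies the same equations as a generic
matrix of that characteristic, and Theorem~\ref{thm:main} applies.
A nonzero polynomial $\phi$ vanishes at $G$ with probability at most
$\deg\phi/q$. Summing over $i$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $1\le k\le n$ and $s=\lceil32n/k\rceil$. For every prime power $q$,
the probability that $C$ has an $s^2$-error-locating pair over some
extension of $\F_q$ is at most $q^{-ks^2/4}$.
\end{theorem}

\begin{proof}
We may assume $s^2\le n$, since otherwise no such pair exists.
Then $k\ge32\sqrt n\ge4\log_2n$.

Suppose $(A,B)$ is such a pair. Choose a set $I$ of $s^2$ coordinates
within an information set of $A$. Both $A$ and $B$ project onto all
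vectors on $I$, the latter because $d(B^\perp)>s^2$.
Arrange $I$ as an $s\times s$ grid. Choose $\alpha_i\in A$ and
$\beta_j\in B$ whose restrictions to $I$ are the indicators of row $i$
and column $j$. Since $\alpha_i*\beta_j\perp C$,
\begin{equation}\label{eq:grid}
 G_{(i,j)}=-\sum_{p\notin I}\alpha_{i,p}\beta_{j,p}\,G_p
 \qquad(i,j\in[s]).
\end{equation}

Now fix the arranged set $I$ and condition on the columns outside it.
Put $N=ks^2$ and $V=2sn$. Equation~\eqref{eq:grid} says that the
remaining $N$ entries of $G$ lie in the image, over some extension
field, of a fixed quadratic map $\Psi$ in $V$ variables with
coefficients in $\F_q$. Let $Y\subseteq\F_q^N$ be the set of all points
with this property. For $y\in Y$, define
\[
 Q_y=\prod_{l=1}^N\bigl(1-(\Psi_l-y_l)^{q-1}\bigr).
\]
At a preimage of $y'\in Y$, this polynomial equals $1$ if $y=y'$ and
$0$ otherwise. The $Q_y$ are therefore linearly independent over $\F_q$,
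as in~\cite{RBG}. Their degrees are at most $2(q-1)N$.
With $x=N/V=ks/(2n)\ge16$, we obtain
\[
 |Y|\le\binom{V+2(q-1)N}{V}\le(2\mathrm e\,qx)^V\le q^{N/2}.
\]
The last step uses $1+\log_2(2\mathrm e\,x)\le x/2$ for $x\ge16$.

The conditional probability is thus at most $q^{-N/2}$.
There are at most $n^{s^2}\le q^{N/4}$ arranged sets $I$, and the union
bound proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $6\sqrt n\le k<n$, a generic $[n,k]$ code has a
$t$-error-correcting pair, $t\ge1$, exactly when $(k+2)(t+1)\le2n$.
Choosing both codes of the pair together thus gains asymptotically
a factor of two over fixing $B$ and solving for $A$, and no more.
At constant rate, the pair radius is bounded both for generic codes
and for random codes over any finite field, whatever extension is used.

Two gaps remain. The formula fails for $5\le k=o(n^{1/3})$, and we do
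not know where between $n^{1/3}$ and $6\sqrt n$ it begins to hold.
Over a fixed finite field, Theorem~\ref{thm:fixed} gives $O((n/k)^2)$,
whereas the generic value suggests $O(n/k)$.
Our results also leave open whether codes with a large pair radius
can be distinguished from random codes efficiently, which is the
computational problem posed in~\cite{MP12}.

\end{document}
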